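\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A Short Proof of the $91.6\%$ Guarantee for\\ Fair Online Allocation with Normalized Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two agents with normalized additive values share a stream of divisible items, each of which must be divided on arrival. Gkatzelis, Psomas and Tan showed that their guarded poly-proportional algorithm with parameter $2.7$ is envy-free and obtains $91.6\%$ of the optimal social welfare. Their proof reduces the problem to small instances, splits into cases, and minimizes the resulting functions by computer. We prove the same theorem by applying the weighted AM--GM inequality to a single item and summing over the items. The proof is self-contained, and all of its arithmetic can be checked by hand.
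\end{abstract}

\section{Introduction}

We study the online division of $T$ divisible items between two agents. The items appear one at a time, together with the agents' values for them, and each must be divided before the next is seen. All that is known in advance is that each agent's values add up to $1$. The outcome has to give each agent her \emph{fair share}, a utility of at least $1/2$, and subject to this the sum of the utilities should be as large as possible.

\citet{GPT21} proposed the \emph{guarded poly-proportional} algorithms for this problem. Such an algorithm divides each item in proportion to the $p$-th powers of the values, until some agent can afford to lose nothing more; that agent then takes everything that is left. Their main theorem says that for $p=2.7$ the outcome is always fair and has at least $91.6\%$ of the optimal welfare.

The original proofs of fairness and of efficiency each start from a non-convex program over all instances. A vertex argument from linear programming leaves at most three items of positive value to the first agent, and the remaining configurations are examined one by one. Fairness takes four cases, two of which need partial derivatives of lengthy expressions. Efficiency takes four numerical minimizations, three of them in two variables.

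\subsection{Our results and techniques}

We give a direct proof of this theorem, for the same algorithm and with the same constant (Theorem~\ref{thm:main}). The fairness statement is proved for every $p>0$ (Lemma~\ref{lem:fair}).

Our approach is to leave the instance as it is and bound each item separately. For one item, the quantities of interest are the utility of each agent and the value of each agent for the other's share. These four numbers are, up to a common factor, powers of the ratio of the two values. The AM--GM inequality therefore gives linear inequalities among them (Lemma~\ref{lem:item}), and linear inequalities can be added over the items. We use this four times: once for fairness, once for the welfare when the guard is never triggered, and twice for the welfare when it is.

Apart from AM--GM, the proof needs only the two estimates
\begin{equation}\label{eq:numbers}
0.669^{3.7}<2.7\cdot 0.084
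\qquad\text{and}\qquad
1.276^{3.7}<2.7\cdot 0.916,
\end{equation}
which we verify in Appendix~\ref{app:numbers}. For completeness, we finish with a condensed proof of the companion result of \citet{GPT21} that no fair algorithm guarantees more than $93.3\%$ (Theorem~\ref{thm:upper}).

\section{Related Work}

The closest work is that of \citet{GPT21}. The model, the algorithms, the notion of a critical point and both theorems below are theirs, and the numbers $0.669$ and $1.276$ are close to the value ratios in the worst-case instances they found numerically. We use none of their results, and we know of no other proof of their main theorem.

Certifying a bound on a sum by a termwise inequality is a standard use of weak duality. In fair division it is used by \citet{BMS19}, who divide a random object and characterize the symmetric rules that are fair in expectation by an inequality on each realization. They also bound the welfare of the proportional rule and of their top-heavy rule, whose two-agent guarantees are about $0.828$ and $0.914$. These rules are non-adaptive, so the effect of a guard does not arise there.

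Other work on online allocation with normalized values pursues different goals. \citet{BKM21} maximize generalized means of the utilities, and \citet{CT26} study competitive ratios for fairness notions with indivisible items.

\section{Preliminaries}

Agents $1$ and $2$ have values $a_t\ge 0$ and $b_t\ge 0$ for item $t\in\{1,\dots,T\}$, with $\sum_t a_t=\sum_t b_t=1$. Items that neither agent values play no role, and we ignore them. Utilities $u_1,u_2$ are additive and linear in the fractions received. The \emph{social welfare} is $SW=u_1+u_2$, and its maximum over all allocations, fair or not, is
\begin{equation}\label{eq:opt}
OPT=\sum_{t=1}^T\max(a_t,b_t)=2-\sum_{t=1}^T\min(a_t,b_t).
\end{equation}
An algorithm is an \emph{$\alpha$-approximation} if $SW\ge\alpha\cdot OPT$ on every instance. It satisfies \emph{fair-share} if $u_1,u_2\ge 1/2$ on every instance. The algorithms we analyze allocate all items in full, so agent $i$ values the other's bundle at $1-u_i$, and fair-share is the same as envy-freeness.

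The \emph{poly-proportional} algorithm with parameter $p>0$ gives agents $1$ and $2$ the fractions
\[
x_t=\frac{a_t^p}{a_t^p+b_t^p}
\qquad\text{and}\qquad
y_t=\frac{b_t^p}{a_t^p+b_t^p}=1-x_t
\]
of item $t$. The symbols $x_t,y_t$ always denote these fractions. We drop the subscript when discussing a single item.

We use the weighted AM--GM inequality in the following form: for all $q,s,\lambda>0$,
\begin{equation}\label{eq:amgm}
q\lambda+s^{q+1}\lambda^{-q}\ \ge\ (q+1)s.
\end{equation}
Indeed, with weights $\frac{q}{q+1}$ and $\frac1{q+1}$, the numbers $\lambda$ and $s^{q+1}\lambda^{-q}$ have geometric mean $s$.

\section{Non-Adaptive Algorithms}

We begin with the poly-proportional algorithm itself. From a single item, agent $1$ gains $ax$ and gives up $ay$, while agent $2$ gains $by$ and gives up $bx$. The next lemma bounds what agent $1$ gives up in terms of the other three quantities.

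\begin{lemma}\label{lem:item}
For every item and every $s>0$,
\begin{align}
p\,by+s^{p+1}\,ax&\ \ge\ (p+1)s\,ay &&\text{if } p>0,\label{eq:A}\\
(p-1)\,by+s^{p}\,bx&\ \ge\ ps\,ay &&\text{if } p>1.\label{eq:B}
\end{align}
\end{lemma}

\begin{proof}
If $a=0$ or $b=0$, then $ay=0$ and there is nothing to prove. Otherwise let $\lambda=b/a$. Since $x=\lambda^{-p}y$, we have
\[
by=\lambda\cdot ay,\qquad ax=\lambda^{-p}\cdot ay,\qquad bx=\lambda^{-(p-1)}\cdot ay.
\]
Multiplying \eqref{eq:amgm} by $ay$ gives \eqref{eq:A} when $q=p$, and \eqref{eq:B} when $q=p-1$.
\end{proof}

\begin{lemma}\label{lem:unguarded}
The poly-proportional algorithm with $p=2.7$ is a $0.916$-approximation.
\end{lemma}

\begin{proof}
Take $s=0.669$ in \eqref{eq:A} and divide by $2.7$. By \eqref{eq:numbers} and $3.7\cdot0.669>2.7\cdot0.916$,
\[
by+0.084\,ax\ \ge\ 0.916\,ay.
\]
Adding $0.916\,ax$ to both sides gives $ax+by\ge0.916\,a$. By symmetry, also $ax+by\ge 0.916\,b$. Hence $ax+by\ge0.916\max(a,b)$, and we sum over the items.
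\end{proof}

Although we do not need them, the two-agent guarantees of \citet{GPT21} for $p=1$ and $p=2$ follow in the same way. The proof above yields an $\alpha$-approximation whenever $(p+1)s\ge p\alpha$ and $s^{p+1}\le p(1-\alpha)$. For $p=1$ take $s=\sqrt2-1$ and $\alpha=2s>0.828$; for $p=2$ take $s=0.596$ and $\alpha=0.894$. Both algorithms satisfy fair-share, as one sees by summing $ay\le(a+b)/4$ for $p=1$ and $ay\le b/2$ for $p=2$.

\section{Adaptive Algorithms}

We now add the guard. Call an agent's value for everything given to the other agent so far her \emph{loss}. By normalization, her current utility plus her value for everything still unallocated is $1$ minus her loss. She reaches a \emph{critical point} when her loss equals $1/2$.

The \emph{guarded poly-proportional} algorithm hands out each item continuously, in the proportions $x_t:y_t$, until the first moment at which an agent reaches a critical point. From then on it gives everything to that agent (to either one, in case of a tie). If this moment falls inside an item, we regard the parts before and after it as two items with proportionally scaled values. This changes neither the utilities nor $OPT$, so we may assume that the moment is the end of some round $c$.

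If a critical point is reached, we name the agents so that it is agent $1$ who takes the remaining items. Her loss stays at $1/2$ and agent $2$ receives nothing after round $c$, so
\begin{equation}\label{eq:critical}
\sum_{t\le c}a_ty_t=\frac12,\qquad u_1=\frac12,\qquad u_2=\sum_{t\le c}b_ty_t.
\end{equation}

\begin{lemma}\label{lem:fair}
For every $p>0$, the guarded poly-proportional algorithm satisfies fair-share.\footnote{\citet{GPT21} also list $p=0$. That is the equal split, which is fair with no guard. The guard should be left off in this case: on the items $(a,b)=(1,0),(0,1)$ it would give the whole second item to agent $1$.}
\end{lemma}

\begin{proof}
If no critical point is reached, both losses stay below $1/2$, so both utilities exceed $1/2$. Otherwise \eqref{eq:critical} holds, and $\sum_{t\le c}a_tx_t\le u_1=1/2$. Summing \eqref{eq:A} with $s=1$ over $t\le c$ gives
\[
p\,u_2+\frac12\ \ge\ \frac{p+1}{2},
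\]
that is, $u_2\ge1/2$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[\citealp{GPT21}]\label{thm:main}
The guarded poly-proportional algorithm with $p=2.7$ satisfies fair-share, and hence is envy-free, and it is a $0.916$-approximation to the optimal social welfare.
\end{theorem}

\begin{proof}
Fairness is Lemma~\ref{lem:fair}. If no critical point is reached, the welfare bound is Lemma~\ref{lem:unguarded}, so suppose that \eqref{eq:critical} holds. We claim that every item satisfies
\begin{equation}\label{eq:key}
by+0.916\min(a,b)\ \ge\ 2.664\,ay.
\end{equation}

First, take $s=1.276$ in \eqref{eq:A} and divide by $2.7$. By \eqref{eq:numbers} and $3.7\cdot1.276>2.7\cdot1.748$, we get $by+0.916\,ax\ge1.748\,ay$. Adding $0.916\,ay$ to both sides,
\[
by+0.916\,a\ \ge\ 2.664\,ay.
\]
Second, take $s=0.9$ in \eqref{eq:B} and multiply by $1.1$. Since $0.9^{2.7}<0.9^2$, we get $1.87\,by+0.891\,bx\ge2.673\,ay$. Therefore
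\[
by+0.916\,b\ =\ 1.916\,by+0.916\,bx\ \ge\ 2.664\,ay.
\]
This proves \eqref{eq:key}.

Let $M=\sum_{t\le c}\min(a_t,b_t)$, so that $OPT\le 2-M$ by \eqref{eq:opt}. Summing \eqref{eq:key} over $t\le c$ and using \eqref{eq:critical} gives $u_2+0.916M\ge1.332$. Hence
\[
SW=\frac12+u_2\ \ge\ 1.832-0.916M\ =\ 0.916\,(2-M)\ \ge\ 0.916\cdot OPT.\qedhere
\]
\end{proof}

The constant cannot be raised to $0.917$ for this algorithm. On the two items $(a,b)=(0.6,0.4),(0.4,0.6)$, the agent with the lower value receives a fraction $z=1/(1+1.5^{2.7})$ of each. Here $z<1/2$, and $z>1/4$ because $3^{17}<2^{27}$. Each agent loses $0.4+0.2z<1/2$ in total, so there is no critical point, and $SW/OPT=1-z/3<11/12$.

Finally, we show that no other algorithm does much better. The construction is that of \citet{GPT21}, with rounder values and with one linear combination in place of their three cases.

\begin{theorem}[\citealp{GPT21}]\label{thm:upper}
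If an online algorithm satisfies fair-share and is an $\alpha$-approximation, then $\alpha<0.933$. This holds even if the algorithm knows $T$.
\end{theorem}

\begin{proof}
Measure values in units of $1/70$, so that a fair share is $35$, and consider the instances
\[
\text{I}:\ (40,30),\ (30,40),\ (0,0)
\qquad\text{and}\qquad
\text{II}:\ (40,30),\ (30,21),\ (0,19).
\]
Their optimal welfares are $80$ and $89$. Agent $1$ receives the same fraction $f$ of the first item in both. Let $g$ and $h$ be her fractions of the second item in I and II, and let $W_1$ and $W_2$ be the algorithm's welfares.

In I, fair-share for agent $1$ requires $40f+30g\ge35$, so
\[
3W_1\le3(70+10f-10g)\le175+70f.
\]
In II, fair-share for agent $2$ requires $30f+21h\le35$, so
\[
7W_2\le7(70+10f+9h)\le595-20f.
\]
Eliminating $f$ gives $\alpha\,(6\cdot80+49\cdot89)\le6W_1+49W_2\le4515$. Thus $\alpha\le4515/4841<0.933$.
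\end{proof}

\appendix

\section{The Two Numerical Estimates}\label{app:numbers}

We verify \eqref{eq:numbers} by writing $s^{3.7}=s^4/s^{0.3}$.

\paragraph{The first estimate.}
We have $1.13^{5}>1.84$, so $1.13^{10}>1.84^2>3.375=1.5^3$. Hence $0.669^{-0.3}<1.5^{0.3}<1.13$. Since $0.669^4<0.2004$,
\[
0.669^{3.7}<0.2004\cdot1.13<0.2268=2.7\cdot0.084.
\]

\paragraph{The second estimate.}
We have $1.075^5<1.44$, so $1.075^{10}<1.44^2=2.0736<1.276^3$. Hence $1.276^{0.3}>1.075$. Since $1.276^4<2.651$,
\[
1.276^{3.7}<\frac{2.651}{1.075}<2.4732=2.7\cdot0.916.
\]

\end{document}
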